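\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{The Drinfeld center of a planar algebra via rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
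Let $N\subset M$ be an extremal finite index subfactor of any depth, with planar algebra $P$. Das, Ghosh and Gupta proved that the Drinfeld center of its $N$-$N$-bimodule category is contravariantly equivalent, as a braided tensor category, to the category of locally finite Hilbert affine $P$-modules with finite $P$-support. We give a short, self-contained proof. The half-braiding is read off from the rotation of the annulus by Frobenius reciprocity. Fusion and braiding are then identified by one computation each, and their positivity and coherence need no separate verification.
\end{abstract}

\maketitle

\section{Introduction}

Jones \cite{Jon01} proposed to study a planar algebra $P$ through the action of tangles drawn in an annulus. When isotopies are required to fix both boundary circles, these tangles form the \emph{affine category} $AP$ \cite{JR06,Gho11}. A conjecture of Walker (see \cite{FNWW}) and the example of group planar algebras \cite{Gho06} suggested that its representations should recover a Drinfeld center. Jones gave this expectation the following form (see \cite[Conjecture 1.2]{DGG14}).

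\begin{conjecture}\label{conj}
For a finite depth subfactor $N\subset M$ with planar algebra $P$, the locally finite Hilbert affine $P$-modules form a category equivalent to the Drinfeld center of the $N$-$N$-bimodule category of the subfactor.
\end{conjecture}

Das, Ghosh and Gupta \cite[Theorem 5.13]{DGG14} proved a stronger statement. They defined a fusion and a braiding of Hilbert affine modules, and obtained a braided equivalence in arbitrary depth, for modules of finite $P$-support. Their proof first develops fusion for all modules. This uses a faithful trace on $AP$, positivity and boundedness estimates, and diagrammatic proofs that the braiding is unitary and satisfies the hexagon identities. The comparison with the center comes afterwards, with separate cases for the negative shading.

There is a parallel theory for Ocneanu's tube algebra, going back to Izumi \cite{Izu00} and M\"uger \cite{Mug03}, and linked to $AP$ by Ghosh and C.~Jones \cite{GJ16}. Popa, Shlyakhtenko and Vaes \cite[Proposition 3.14]{PSV18} match Hilbert modules over the tube algebra with unitary half-braidings on ind-objects; that statement does not involve fusion. Hardiman \cite{Har19}, for fusion categories, and Lan \cite{Lan24}, for rigid categories, derive the correspondence from the Yoneda lemma, without inner products. Jaklitsch and Yamashita \cite{JY25}, also without inner products, build a braided structure on tube algebra modules by graphical calculus, and then show that the known linear equivalence respects it.

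Here we prove the whole theorem of Das, Ghosh and Gupta (Theorem \ref{main}), for their fusion and their braiding, without using any of these results. There are three steps.
\begin{enumerate}
\item Finite $P$-support means that, for rectangular tangles, the module is $\M(z,\cdot\,)$ for an object $z$ of the projection category $\M$ of $P$. After bending strings, the rotation of a bundle $s$ around the annulus becomes a map $\M(sz,x)\to\M(zs,x)$. This is the half-braiding, and it is unitary because rotating and bending are. No matrix coefficients of half-braidings, dimension factors or trace on $AP$ are needed.
\item We compare fusion with the center \emph{before} proving anything else about it. One identity shows that the form defining fusion is pulled back from a Hilbert module, and a second one identifies the braiding. Positivity, boundedness, closure under fusion, unitarity of the constraints, the pentagon and the hexagons are all inherited from the center.
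\item The two shadings are treated together, and the negative one is removed at the end by a single isometry.
\end{enumerate}

Several of the ideas are borrowed. The action \eqref{action} and all the definitions in Section \ref{secfusion} come from \cite{DGG14}, where the tensor structure map of the functor also appears, in the inverse direction. The use of the Yoneda lemma follows \cite{Har19,Lan24}; for its unitary form see \cite{HPT24}. The link between cyclic isomorphisms and centers appears in \cite{FSS17}, and a center with several shadings is used in \cite{JY25}. Our contribution is the short route through these ideas to the full unitary braided statement. We do not reprove the construction in \cite{DGG14} of fusion for modules without finiteness conditions, which is not part of the theorem.

\section{Preliminaries}

\subsection{Notation}
Let $P$ be the spherical planar algebra of an extremal finite index subfactor $N\subset M$ \cite[Theorem 4.2.1]{Jon99}, and let $\delta$ be its modulus.

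A \emph{word} is a row of finitely many vertical strings with alternately shaded regions. It has \emph{type} $(\e,\eta)$ if its leftmost and rightmost regions have signs $\e$ and $\eta$. The word of type $(\e,\e)$ with $2k$ strings is the \emph{color} $\e k$, and $\one$ denotes an empty word. For words $s,t$ of type $(\e,\eta)$ with $m$ and $n$ strings, put $\M(s,t)=P_{\e(m+n)/2}$, drawn with $s$ at the bottom and $t$ at the top. Composition is stacking, and $\ot$ is juxtaposition. We write $st$ for $s\ot t$, and only write products whose shadings fit.

Adding finite direct sums and ranges of projections gives semisimple $C^*$-categories $\M_{\e\eta}$, whose morphisms we call \emph{rectangular}. As in \cite{DGG14}, we use $\C:=\M_{++}$ as the model of the $N$-$N$-bimodule category generated by ${}_NL^2(M)_M$.

Let $\bar s$ be the reverse of a word $s$, let $\cup_s:\one\to s\bar s$ be the nested cups, and put $\cap_s=\cup_s^*$. The $180^\circ$ rotation of $h:s\to t$ is $\bar h:\bar t\to\bar s$. The partial trace of $f:xs\to ys$ is
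\[
\tr_s(f)=(1_y\ot\cap_s)(f\ot1_{\bar s})(1_x\ot\cup_s).
\]
Closing all strings gives the unnormalized trace $\Tr$, and $\langle f,g\rangle=\Tr(f^*g)$ makes each morphism space a finite dimensional Hilbert space. We use three elementary facts.

\smallskip
\noindent\emph{Traces.} By isotopy, $\tr_{ts}=\tr_t\circ\tr_s$, $\Tr\circ\tr_s=\Tr$, and $\tr_t((1\ot h)f)=\tr_s(f(1\ot h))$ for $h:s\to t$ and $f:xt\to ys$.

\smallskip
\noindent\emph{Frobenius reciprocity.} Bending $s$ to the left or to the right gives bijections
\begin{align*}
L_s&:\M(sz,x)\to\M(z,\bar sx), & L_s(g)&=(1_{\bar s}\ot g)(\cup_{\bar s}\ot1_z),\\
R_s&:\M(zs,x)\to\M(z,x\bar s), & R_s(g)&=(g\ot1_{\bar s})(1_z\ot\cup_s).
\end{align*}
They are unitary, by sphericality. By isotopy, they are natural in $z$, $x$ and $s$ (with $h$ acting on bent strings as $\bar h$), left bends commute with right bends, $L_{ts}=L_sL_t$, and $R_{ts}=R_tR_s$.

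\smallskip
\noindent\emph{The Yoneda lemma.} Every object $z$ is a summand of a finite sum of words, so
\begin{equation}\label{partition}
1_z=\sum_iv_i^*v_i\quad\text{for finitely many }v_i:z\to x_i\text{ with }x_i\text{ words}.
\end{equation}
Hence linear maps $T:\M(z,x)\to\M(z',x)$, natural in the word $x$, have the form $T(\xi)=\xi g$ for a unique $g:z'\to z$, namely $g=\sum_iv_i^*T(v_i)$. The adjoint maps are $\xi\mapsto\xi g^*$. In particular, these maps are all unitary if and only if $g$ is.

\begin{defn}
An object of $\Z\M$ is a pair $z=(z_+,z_-)$ with $z_\e\in\M_{\e\e}$, together with unitaries $\sigma_s:zs\to sz$, one for each word $s$, such that
\begin{equation}\label{half}
(h\ot1_z)\sigma_s=\sigma_t(1_z\ot h)\quad(h:s\to t),\qquad
\sigma_{ts}=(1_t\ot\sigma_s)(\sigma_t\ot1_s).
\end{equation}
Here and below, $z$ stands for whichever component fits the shading. A morphism $(z,\sigma)\to(z',\sigma')$ is a pair $g:z\to z'$ with $(1_s\ot g)\sigma_s=\sigma'_s(g\ot1_s)$ for all $s$.
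\end{defn}

The unitary $\sigma_\one$ is idempotent, so $\sigma_\one=1$. Naturality and \eqref{partition} extend $\sigma$ uniquely from words to all objects $s$, and \eqref{half} persists. As usual \cite[\S XIII.4]{Kas95}, $\Z\M$ is a strict braided tensor category, with
\begin{equation}\label{tensor}
\sigma^{pq}_s=(\sigma^p_s\ot1_q)(1_p\ot\sigma^q_s),\qquad \beta_{p,q}=(\sigma^q_p)^{-1}:pq\to qp .
\end{equation}
The same definition with only $z_+$ and only words of type $(+,+)$ gives the Drinfeld center $\Z\C$. As in \cite{DGG14}, this is the unitary center; the commutativity constraints used there are the $\sigma_s^*$. We give the opposite of a braided category the same tensor product of objects and the inverted constraints. So a contravariant tensor functor is braided if it takes $\beta_{p,q}^{-1}$ to the braiding of the images of $p$ and $q$.

\subsection{The affine category}
Let $x,y$ be colors. An \emph{affine tangle} from $x$ to $y$ is a $P$-labelled tangle in an annulus, with $x$ along the top of the hole and $y$ along the top of the outer boundary, up to isotopy fixing the boundary. A labelled rectangular tangle $T$ from $sx$ to $ys$ gives an affine tangle $[T]_s$: join $x$ and $y$ to the boundaries, and join the two bundles $s$ beneath the hole. The space $AP(x,y)$ is spanned by affine tangles, subject to the relations $\sum_i\alpha_i[T_i]_s=0$ whenever $\sum_i\alpha_iT_i$ evaluates to zero in $P$.

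Thus $[f]_s$ is defined and linear in $f\in\M(sx,ys)$. In \cite{DGG14} it is written $\psi^m_{x,y}(f)$, where $m$ is the number of strings of $s$. Composition nests the annuli, so
\begin{equation}\label{comp}
[g]_t\,[f]_s=[(g\ot1_s)(1_t\ot f)]_{ts},
\end{equation}
and the adjoint turns the annulus inside out. We regard a rectangular morphism $f$ between colors as the affine morphism $[f]_\one$. This respects composition and adjoints.

\begin{defn}
A \emph{Hilbert affine $P$-module} is a linear $*$-functor $V$ from $AP$ to Hilbert spaces; we write $a\cdot\xi$ for the action. It is \emph{locally finite} if every $V(x)$ is finite dimensional. A locally finite module has \emph{finite $P$-support} if, for some $k$, the set $\M(\e k,\e l)\cdot V(\e k)$ spans $V(\e l)$ for all $\e$ and $l$. These modules and their natural transformations form a category $\D$. We define $\D_+$ in the same way from the full subcategory $AP_+$ of positive colors.
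\end{defn}

\section{Structure of affine morphisms and modules}

The first lemma is the only topological input. Versions of it appear in \cite{Gho06} and \cite[Lemma 3.1]{DGG14}; we give a direct proof.

\begin{lem}\label{cut}
The elements $[f]_s$ span $AP(x,y)$. Let $\lambda_s:\M(sx,ys)\to E$ be linear maps to a vector space such that
\begin{equation}\label{slide}
\lambda_s\big(f(h\ot1_x)\big)=\lambda_t\big((1_y\ot h)f\big)\qquad(h:s\to t,\ \ f:tx\to ys).
\end{equation}
Then $[f]_s\mapsto\lambda_s(f)$ is a well-defined linear map on $AP(x,y)$.
\end{lem}

\begin{proof}
Shrink the labelled boxes to dots, and fix a short open interval at the bottom of each boundary circle. Call an embedded arc between these intervals \emph{radial} if it is isotopic, through such arcs, to the vertical segment beneath the hole. A \emph{cut} of an affine tangle $T$ is a radial arc which misses the dots and is transverse to the strings. An arbitrarily small perturbation turns any radial arc into a cut. Opening the annulus along a cut leaves a rectangular tangle with some value $f:sx\to ys$, and $T=[f]_s$ in $AP$. This proves the first claim.

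We show that $\lambda_s(f)$ does not depend on the cut. Two disjoint cuts divide the annulus into two rectangles. One of them contains no boundary point of $T$, and evaluates to a morphism $h:s\to t$ between the words which the cuts cross. The other evaluates to a morphism $tx\to ys$. So the values of the two cuts are the two sides of \eqref{slide}.

Now join any two cuts by an isotopy $(\gamma_\tau)_{0\le\tau\le1}$ of radial arcs. Each $\gamma_\tau$ is disjoint from some parallel cut, which then also misses $\gamma_{\tau'}$ for $\tau'$ near $\tau$. By compactness there are $0=\tau_0<\dots<\tau_n=1$ and cuts $\alpha_j$ disjoint from both $\gamma_{\tau_{j-1}}$ and $\gamma_{\tau_j}$. Perturb the intermediate $\gamma_{\tau_j}$ to cuts, keeping this disjointness. Consecutive cuts in the list $\gamma_0,\alpha_1,\gamma_{\tau_1},\dots,\alpha_n,\gamma_1$ are disjoint, so they all give the same value.

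An isotopy of $T$ carries cuts to cuts, so this value is an isotopy invariant. Using the vertical cut, we see that it respects the defining relations of $AP$.
\end{proof}

For words $s,x$ such that $sx$ is a color, the \emph{rotation} $\theta_{s,x}\in AP(sx,xs)$ carries the bundle $s$ from the left of the hole, beneath it, to the right. In formulas,
\begin{equation}\label{rot}
\theta_{\bar s,x}=[(1_x\ot\cup_{\bar s})(\cap_s\ot1_x)]_s,\qquad \theta_{s,x}^*=\theta_{s,x}^{-1}=[1_{sxs}]_s .
\end{equation}
By isotopy, $\theta_{s,x}$ is natural in $s$ and $x$ for rectangular morphisms, and
\begin{equation}\label{gen}
\theta_{st,x}=\theta_{t,xs}\,\theta_{s,tx},\qquad
[f]_s=(1_y\ot\cap_s)\,\theta_{\bar s,ys}\,L_s(f)\quad(f:sx\to ys).
\end{equation}
In particular, \emph{rectangular morphisms and rotations generate $AP$}.

For a pair $z=(z_+,z_-)$ and a color $x$, put $V_z(x)=\M(z,x)$. Rectangular morphisms act on these Hilbert spaces by composition, and this action preserves adjoints.

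\begin{prop}\label{dict}
\begin{enumerate}
\item[(i)] For $(z,\sigma)\in\Z\M$, the formula
\begin{equation}\label{action}
[f]_s\cdot\xi=\tr_s\big(f\,(1_s\ot\xi)\,\sigma_s\big)
\end{equation}
extends the rectangular action and makes $V_z$ a Hilbert affine module, in which
\begin{equation}\label{key}
\theta_{\bar s,x}\cdot L_s(g)=R_s(g\,\sigma_s)\qquad(g:sz\to x).
\end{equation}
\item[(ii)] Every Hilbert affine module structure on $V_z$ extending the rectangular action is of this form.
\item[(iii)] The module maps $V_{z'}\to V_z$ are exactly the maps $\xi\mapsto\xi g$ with $g:z\to z'$ in $\Z\M$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $h:s\to t$ and $f:tx\to ys$, naturality of $\sigma$ gives
\[
\tr_s\big(f(h\ot\xi)\sigma_s\big)=\tr_s\big(f(1_t\ot\xi)\sigma_t(1_z\ot h)\big)=\tr_t\big((1_y\ot h)f(1_t\ot\xi)\sigma_t\big).
\]
So \eqref{action} is well defined by Lemma \ref{cut}. It extends the rectangular action because $\sigma_\one=1$. Applying it twice gives
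\[
[g]_t\cdot([f]_s\cdot\xi)=\tr_{ts}\big((g\ot1_s)(1_t\ot f)(1_{ts}\ot\xi)(1_t\ot\sigma_s)(\sigma_t\ot1_s)\big),
\]
which is $([g]_t[f]_s)\cdot\xi$ by \eqref{half} and \eqref{comp}. Next, $(\cap_s\ot1_x)(1_s\ot L_s(g))=g$, so \eqref{rot} gives
\[
\theta_{\bar s,x}\cdot L_s(g)=\tr_s\big((1_x\ot\cup_{\bar s})\,g\,\sigma_s\big)=R_s(g\,\sigma_s).
\]
Since $L_s$, $R_s$ and $\sigma_s$ are unitary, rotations act unitarily. The action therefore preserves adjoints on generators, and hence everywhere.

(ii) Given such a structure, the map $R_s^{-1}\,\theta_{\bar s,x}\,L_s:\M(sz,x)\to\M(zs,x)$ is unitary and natural in $x$. By the Yoneda lemma, \eqref{key} holds for a unique unitary $\sigma_s:zs\to sz$.

For $h:s\to t$ and $g:tz\to x$, apply $\theta_{\bar s,x}(\bar h\ot1_x)=(1_x\ot\bar h)\theta_{\bar t,x}$ to $L_t(g)$. We get
\[
R_s\big(g(h\ot1_z)\sigma_s\big)=R_s\big(g\,\sigma_t(1_z\ot h)\big).
\]
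For $g:tsz\to x$, apply $\theta_{\bar s\bar t,x}=\theta_{\bar t,x\bar s}\,\theta_{\bar s,\bar tx}$ to $L_{ts}(g)=L_sL_t(g)$. We get
\[
R_{ts}(g\,\sigma_{ts})=\theta_{\bar t,x\bar s}\cdot L_tR_s\big(g(1_t\ot\sigma_s)\big)=R_{ts}\big(g(1_t\ot\sigma_s)(\sigma_t\ot1_s)\big).
\]
As $g$ is arbitrary, $\sigma$ satisfies \eqref{half}. The given action and the action \eqref{action} agree on generators, so they coincide.

(iii) By the Yoneda lemma, the maps commuting with the rectangular action are $\xi\mapsto\xi g$, for pairs $g:z\to z'$. By \eqref{key}, such a map commutes with the rotations if and only if $R_s\big(f\sigma'_s(g\ot1_s)\big)=R_s\big(f(1_s\ot g)\sigma_s\big)$ for all $f:sz'\to x$. This says that $g$ is a morphism in $\Z\M$.
\end{proof}

The rectangular action on a Hilbert affine module $V$ extends to a $*$-functor on $\M_{++}$ and $\M_{--}$, by sending projections to their ranges and direct sums to orthogonal sums.

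\begin{lem}\label{rep}
For a locally finite Hilbert affine module $V$, the following are equivalent.
\begin{enumerate}
\item[(a)] $V$ has finite $P$-support.
\item[(b)] $V(i)=0$ for all but finitely many classes of simple objects $i$ of $\M_{++}$ and $\M_{--}$.
\item[(c)] For some pair $z$, there is a unitary isomorphism $V\cong V_z$ intertwining the rectangular actions.
\end{enumerate}
\end{lem}

\begin{proof}
(a)$\Rightarrow$(b). Let $k$ be as in the definition of finite $P$-support, and let $i\in\M_{\e\e}$ be a simple object not occurring in $\e k$. Choose an isometry $v:i\to\e l$. Then $v^*\M(\e k,\e l)=0$, so $V(i)=v^*\cdot V(\e l)=0$.

(b)$\Rightarrow$(c). Put $z_\e=\bigoplus_i i^{\oplus\dim V(i)}$, summed over representatives of the simple objects of $\M_{\e\e}$, and choose unitaries $T_i:V(i)\to\M(z,i)$. Decompose a color $x$ by isometries $v_j:i_j\to x$ with $\sum_jv_jv_j^*=1_x$. Then $T_x=\sum_jv_jT_{i_j}v_j^*$ is unitary, and it is natural in $x$ by Schur's lemma.

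(c)$\Rightarrow$(a). Since $\e k$ is a summand of $\e(k+1)$, for large $k$ every simple summand of $z_\pm$ occurs in $\pm k$. We can then take every $x_i$ in \eqref{partition} to be $\e k$. Each $\xi\in\M(z,\e l)$ equals $\sum_i(\xi v_i^*)\cdot v_i$.
\end{proof}

\begin{cor}\label{linear}
The assignments $(z,\sigma)\mapsto V_z$ and $g\mapsto(\xi\mapsto\xi g)$ define equivalences of linear $*$-categories
\[
\Phi:(\Z\M)^\op\to\D,\qquad \Phi_+:(\Z\C)^\op\to\D_+ .
\]
Every object of $\D$ or $\D_+$ is unitarily isomorphic to one in the image.
\end{cor}

\begin{proof}
For $\Phi$, combine Proposition \ref{dict} and Lemma \ref{rep}. A cut of a tangle between positive colors crosses a word of type $(+,+)$. So the same proofs, using only words of this type, apply to $\Phi_+$.
\end{proof}

The map $\xi\mapsto\xi g$ has norm at most $\|g\|$ on every color. Hence the uniform boundedness of morphisms required in \cite{DGG14} is automatic in $\D$.

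\section{Fusion of affine modules}\label{secfusion}

We first transcribe the pictorial definitions of \cite[Section 4]{DGG14} into formulas. We assume none of their properties, not even that they are well defined.

Let $V,W\in\D$. For $\xi_1\in V(x_1)$ and $\xi_2\in V(x_2)$, nondegeneracy of $\Tr$ gives a unique morphism $c_s(\xi_1,\xi_2):x_1s\to sx_2$ such that
\[
\langle\xi_1,[f]_s\cdot\xi_2\rangle=\Tr\big(f\,c_s(\xi_1,\xi_2)\big)\qquad(f:sx_2\to x_1s).
\]
This is the \emph{commutativity constraint valued inner product}. For a color $w$, put
\[
U(w)=\bigoplus_{x,y}V(x)\ot AP(xy,w)\ot W(y),
\]
where $x,y$ run over colors of a common sign. The category $AP$ acts on the middle factor. Give $U(w)$ the sesquilinear form determined, for $a_1^*a_2=[f]_s$, by
\begin{equation}\label{form}
\langle\xi_1\ot a_1\ot\zeta_1,\ \xi_2\ot a_2\ot\zeta_2\rangle
=\Tr\Big(f\,\big(c_s(\xi_1,\xi_2)\ot1_{y_2}\big)\big(1_{x_1}\ot c_s(\zeta_1,\zeta_2)\big)\Big).
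\end{equation}
The \emph{fusion} $V\bt W$ is the completion of $U$ modulo null vectors. Write $\xi\bt\zeta$ for the class of $\xi\ot1_{xy}\ot\zeta$. The class of $\xi\ot a\ot\zeta$ is then $a\cdot(\xi\bt\zeta)$.

The unit object is $P$, with $P(x)=\M(\one,x)$ and with tangles acting by filling the hole. By \eqref{action}, this is $V_\one$, where $\one$ carries the trivial half-braiding. For $\xi\in V(x)$ and $\zeta\in W(y)$, the structure maps are the module maps specified by
\begin{align*}
&\text{fusion of morphisms:} & \xi\bt\zeta&\mapsto F\xi\bt G\zeta,\\
&\text{associator:} & (\xi\bt\zeta)\bt\omega&\mapsto\xi\bt(\zeta\bt\omega),\\
&\text{left unit ($V=P$):} & \xi\bt\zeta&\mapsto(\xi\ot1_y)\cdot\zeta,\\
&\text{right unit ($W=P$):} & \xi\bt\zeta&\mapsto(1_x\ot\zeta)\cdot\xi,\\
&\text{braiding:} & \xi\bt\zeta&\mapsto\theta_{x,y}^{-1}\cdot\big(\zeta\bt(\theta_{x,\one}\cdot\xi)\big).
\end{align*}
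The rotations $\theta_{x,y}^{-1}$ and $\theta_{x,\one}$ are called $b$ and $r$ in \cite[Proposition 4.11]{DGG14}.

These definitions are invariant under unitary isomorphisms of modules. By Corollary \ref{linear}, it is enough to study them for $V=V_p$ and $W=V_q$, with $p,q\in\Z\M$.

\begin{prop}\label{fus}
The form \eqref{form} is well defined and positive semi-definite, and there is a unitary module isomorphism
\[
J:V_p\bt V_q\to V_{pq},\qquad J(\xi\bt\zeta)=\xi\ot\zeta .
\]
\end{prop}

\begin{proof}
By \eqref{action}, in any module $V_z$ we have
\[
c_s(\xi_1,\xi_2)=(1_s\ot\xi_2)\,\sigma_s\,(\xi_1^*\ot1_s).
\]
Apply this to $z=pq$, $p$ and $q$. By \eqref{tensor} and the interchange law,
\begin{align*}
c_s(\xi_1\ot\zeta_1,\xi_2\ot\zeta_2)
&=(1_s\ot\xi_2\ot\zeta_2)(\sigma^p_s\ot1_q)(1_p\ot\sigma^q_s)(\xi_1^*\ot\zeta_1^*\ot1_s)\\
&=\big(c_s(\xi_1,\xi_2)\ot1_{y_2}\big)\big(1_{x_1}\ot c_s(\zeta_1,\zeta_2)\big).
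\end{align*}
So the right side of \eqref{form} equals
\[
\langle\xi_1\ot\zeta_1,\ a_1^*a_2\cdot(\xi_2\ot\zeta_2)\rangle=\langle a_1\cdot(\xi_1\ot\zeta_1),\ a_2\cdot(\xi_2\ot\zeta_2)\rangle .
\]
Thus the form is the pullback of the inner product of $V_{pq}$ along the $AP$-linear map $\xi\ot a\ot\zeta\mapsto a\cdot(\xi\ot\zeta)$. In particular it is well defined and positive semi-definite, and its null space is the kernel of this map.

The map is onto. Indeed, write $1_p=\sum_i\xi_i^*\xi_i$ and $1_q=\sum_j\zeta_j^*\zeta_j$ as in \eqref{partition}. Then every $g\in\M(pq,w)$ equals $\sum_{i,j}\big(g(\xi_i\ot\zeta_j)^*\big)\cdot(\xi_i\ot\zeta_j)$. The quotient of $U$ by null vectors is therefore $V_{pq}$, and no completion is needed.
\end{proof}

\begin{prop}\label{braided}
The structure maps above make $\D$ a braided tensor $*$-category with unitary constraints, and $(\Phi,J)$ is a unitary braided tensor equivalence $(\Z\M)^\op\to\D$.
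\end{prop}

\begin{proof}
The category $\D$ is closed under $\bt$ by Proposition \ref{fus}. We compute what each prescription becomes under $J$.

Since $\xi g\ot\zeta g'=(\xi\ot\zeta)(g\ot g')$, the fusion $\Phi(g)\bt\Phi(g')$ becomes $\Phi(g\ot g')$. The associator becomes $\xi\ot\zeta\ot\omega\mapsto\xi\ot\zeta\ot\omega$, and both unit constraints become $\xi\ot\zeta\mapsto\xi\ot\zeta$. These vectors generate, by \eqref{partition}, so the three constraints become identities.

For the braiding, put $\xi'=\theta_{x,\one}\cdot\xi$. By \eqref{rot} and \eqref{action}, we have $\xi=\tr_x\big((1_x\ot\xi')\sigma^p_x\big)$. The same two formulas, applied in $V_{qp}$, give
\begin{align*}
\theta_{x,y}^{-1}\cdot(\zeta\ot\xi')
&=\tr_x\big((1_x\ot\zeta\ot\xi')(\sigma^q_x\ot1_p)(1_q\ot\sigma^p_x)\big)\\
&=(1_x\ot\zeta)\,\sigma^q_x\,\Big(1_q\ot\tr_x\big((1_x\ot\xi')\sigma^p_x\big)\Big)\\
&=(1_x\ot\zeta)\,\sigma^q_x\,(1_q\ot\xi)\\
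&=(\xi\ot\zeta)\,\sigma^q_p ,
\end{align*}
where the last step is naturality of $\sigma^q$. So the braiding becomes $\Phi(\beta_{p,q}^{-1})$.

Thus each prescription is realized by a unique module map, and under $J$ it is the image of the corresponding structure map of $(\Z\M)^\op$. Since $\Phi$ is a $*$-equivalence, functoriality of $\bt$, naturality and unitarity of the constraints, and the pentagon, triangle and hexagon identities all pass from $\Z\M$ to $\D$. The same identifications are the axioms for $(\Phi,J)$ to be a braided tensor functor.
\end{proof}

\section{Walker's conjecture}

It remains to remove the negative shading.

\begin{lem}\label{res}
Restriction to positive colors is an equivalence of $*$-categories $\D\to\D_+$.
\end{lem}

\begin{proof}
Let $\rho$ be the one-string word of type $(+,-)$. For a negative color $x$, put $x^+=\rho x\bar\rho$ and
\[
u_x=\delta^{-1/2}\,\theta_{\bar\rho,\rho x}\,(\cup_{\bar\rho}\ot1_x)\in AP(x,x^+).
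\]
Then $u_x^*u_x=1_x$, because the rotation is unitary and a contractible loop has value $\delta$. For a positive color, put $x^+=x$ and $u_x=1_x$.

A Hilbert module $W$ over $AP_+$ extends to $AP$: put $\widetilde W(x)=u_xu_x^*\cdot W(x^+)$, and let $a\in AP(x,y)$ act as $u_y\,a\,u_x^*$. Module maps extend by restriction to these subspaces. Conversely, the $u_x$ give a natural unitary isomorphism from any Hilbert affine module to the extension of its restriction. Both operations preserve local finiteness, and restriction preserves finite $P$-support.

It remains to check that $\widetilde W$ has finite $P$-support when $W\cong\C(z,\cdot\,)$ lies in $\D_+$. For a rectangular morphism $g:x\to y$ between negative colors, $u_yg=(1_\rho\ot g\ot1_{\bar\rho})u_x$. So on negative colors $\widetilde W$ is, for the rectangular action, a submodule of
\[
x\longmapsto W(\rho x\bar\rho)\cong\M(z,\rho x\bar\rho)\cong\M(\bar\rho z\rho,x).
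\]
Hence $\widetilde W$ vanishes on every simple object occurring in neither $z$ nor $\bar\rho z\rho$, and Lemma \ref{rep} applies.
\end{proof}

\begin{thm}[Das--Ghosh--Gupta]\label{main}
Let $N\subset M$ be an extremal finite index subfactor with planar algebra $P$, and let $\C$ be the $N$-$N$-bimodule category generated by ${}_NL^2(M)_M$. Let $\D$ be the category of locally finite Hilbert affine $P$-modules with finite $P$-support, with the fusion and braiding of Section \ref{secfusion}. Then there is a unitary braided tensor equivalence
\[
(\Z\C)^\op\longrightarrow\D .
\]
On positive colors it sends $(p,\sigma)$ to $\C(p,\cdot\,)$ with the action \eqref{action}.
\end{thm}

\begin{proof}
The functor $F:(\Z\M)^\op\to(\Z\C)^\op$ which forgets $z_-$ is a strict braided tensor $*$-functor. The composite $\Phi_+F$ equals $\Phi$ followed by restriction to positive colors. By Corollary \ref{linear} and Lemma \ref{res}, $F$ is an equivalence. It therefore has a unitary braided tensor quasi-inverse $G$. By Proposition \ref{braided}, $\Phi G$ is a unitary braided tensor equivalence, and its restriction to positive colors is $\Phi_+FG\cong\Phi_+$.
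\end{proof}

\begin{rem}
By Lemma \ref{res}, a functor into $\D$ is determined up to isomorphism by its restriction to positive colors. The functor $(p,c)\mapsto\operatorname{Ind}V(p,c)$ of \cite[Section 5]{DGG14} restricts to $\Phi_+$, so it is the equivalence of Theorem \ref{main}.
\end{rem}

\begin{rem}
If $P$ has finite depth, there are only finitely many classes of simple objects, so condition (b) of Lemma \ref{rep} always holds. Then $\D$ contains every locally finite Hilbert affine module, and Theorem \ref{main} gives Conjecture \ref{conj}. (A covariant linear equivalence is obtained by composing with the duality functor of $\Z\C$.)
\end{rem}

\end{document}
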